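\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Relaxation near Couette flow on the half plane]{Optimal weights and relaxation times for the Navier--Stokes equations near Couette flow on the half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider perturbations of arbitrary size of the Couette flow on the half plane with Navier-slip boundary conditions. Liu, Masmoudi and Zhao proved that a vorticity perturbation in the weighted space $L^2(m)$, $m>5$, approaches a self-similar profile. We prove convergence for every integrable vorticity with a finite first vertical moment, and we find the optimal rate in the spaces $L^p(m)$. The exponents of the Reynolds number in the waiting time and in the error bound are lowered from $7m+7+\epsilon$ and $15m+14+\epsilon$ to $3$ and $\frac52+\epsilon$. For vorticity of one sign the profile appears at the optimal time $\nu^{-1}$, with an error bound uniform in the viscosity. We also prove the conjectured Airy series for the profile, after correcting a phase.
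\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible Navier--Stokes equations on $\R^2_+=\R\times(0,\infty)$, with viscosity $\nu>0$ and the slip conditions $\p_yv_1=1$, $v_2=0$ at $y=0$. If $v=(y,0)+u$, the vorticity $\om=\p_xu_2-\p_yu_1$ of the perturbation solves
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_t\om-\nu\Delta\om+y\p_x\om+u\cdot\nabla\om=0,\qquad u=(-\p_y,\p_x)\psi,\quad \Delta\psi=\om,\\
&\om|_{y=0}=\psi|_{y=0}=0,\qquad \om|_{t=0}=\om_0 .
\end{aligned}\right.
\end{equation}
For $\om_0\in L^1$, Kato's method gives a global mild solution, which is smooth for $t>0$; see \cite[Section 4.1]{LMZ}. We always work with this solution. If $y\om_0\in L^1$, the moment $M_2=M_2(\om)=\int y\om\,dxdy$ is conserved.

On the whole plane and without shear, Gallay and Wayne \cite{GW} showed that every solution with integrable vorticity approaches an Oseen vortex. In the presence of the Couette flow, Liu, Zhang and Zhao \cite{LZZ} proved convergence to a multiple of the fundamental solution of the linearized equation. For small perturbations, stability thresholds on unbounded domains were obtained in \cite{AB,LLZ}. For $\nu=0$, Guo and Luo \cite{GL} showed that the long-time behavior in the plane and in a channel depends on the sign of the vorticity.

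The half-plane problem was studied by Liu, Masmoudi and Zhao \cite{LMZ}, in the variables
\[
\om(t,x,y)=\frac{\Omega(t,X,Y)}{\nu^{3/2}(1+t)^{5/2}},\qquad X=\frac{x}{\sqrt{\nu(1+t)^3}},\quad Y=\frac{y}{\sqrt{\nu(1+t)}} .
\]
Let $\|f\|_{L^p(m)}=\|(1+X^2+Y^2)^{m/2}f\|_{L^p}$ and $\Omega_0=\Omega(0)$. They proved that for $m>5$ the Dirichlet operator
\[
\cL=\p_Y^2+\tfrac32X\p_X+\tfrac12Y\p_Y+\tfrac52-Y\p_X
\]
has a unique null vector $\bO\in L^2(m)$ with $M_2(\bO)=1$. With $R=2+\nu^{-3/2}\|\Omega_0\|_{L^2(m)}$, their main result is
\begin{equation}\label{old}
\|\Omega(t)-M_2\bO\|_{L^2(m)}\le C\,\frac{R^{15m+14+\epsilon}}{1+t}\,\|\Omega_0\|_{L^2(m)}\qquad\text{for } t\ge CR^{7m+7+\epsilon}.
\end{equation}

Our aim is to find the weakest localization under which this asymptotic behavior holds, and to determine when it sets in. For $1\le p<\infty$ we put
\[
m_p=5-\frac4p,\qquad \gamma=\min\Bigl\{1,\frac{m-m_p}2\Bigr\},
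\]
and we denote by $0>\xi_1>\xi_2>\cdots$ the zeros of the Airy function. We begin with the linear problem.

\begin{thm}[Linear estimates]\label{thm1}
The profile $\bO$ is nonnegative, all its derivatives have Gaussian decay, and
\begin{equation}\label{airy}
\bO(X,Y)=\frac1{2\pi}\int_\R e^{i\ell X}\mu^2\sum_{n\ge1}e^{\mu^2\xi_n}\frac{\Ai(\mu Y+\xi_n)}{\Ai'(\xi_n)}\,d\ell,\qquad \mu=e^{i\frac\pi6\sgn\ell}|\ell|^{1/3}.
\end{equation}
If $1\le p<\infty$ and $m\ge m_p$, then
$\|e^{\tau\cL}F_0-M_2(F_0)\bO\|_{L^p(m)}\le C_{p,m}e^{-\gamma\tau}\|F_0\|_{L^p(m)}$ for $\tau\ge0$.
\end{thm}

The next theorem improves \eqref{old}.

\begin{thm}[Nonlinear estimates]\label{thm2}
Let $1\le p<\infty$, $m\ge m_p$, $\Omega_0\in L^p(m)$ and $R=2+\nu^{-3/2}\|\Omega_0\|_{L^p(m)}$. Then $\Omega(t)\to M_2\bO$ in $L^p(m)$. For every $\epsilon>0$ and all $t\ge C_{p,m}R^3$,
\begin{equation}\label{main}
\|\Omega(t)-M_2\bO\|_{L^p(m)}\le C_{p,m,\epsilon}\,\frac{1+R^{3\gamma-\frac12+\epsilon}}{(1+t)^{\gamma}}\,\|\Omega_0\|_{L^p(m)} .
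\end{equation}
The rate $\gamma$ cannot be increased, even if the constant may depend on the solution. If $m<m_p$ and $L^p(m)\subset L^1$, there are data in $L^p(m)$ for which $\Omega(t)$ is unbounded in $L^p(m)$ as $t\to\infty$.
\end{thm}

For $p=2$, convergence therefore holds for $m\ge3$. For $m\ge5$ the two powers of $R$ in \eqref{old} become $R^{5/2+\epsilon}$ and $R^3$, independently of $m$. Convergence without a rate requires no horizontal moment at all.

\begin{thm}[Finite vertical moment]\label{thm3}
If $(1+y)\om_0\in L^1$, then
\[
\|(1+Y)(\Omega(t)-M_2\bO)\|_{L^1}+\|\Omega(t)-M_2\bO\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\]
If $\om_0\in L^1$ has one sign and $y\om_0\notin L^1$, then $\Omega(t)$ is unbounded in $L^1$.
\end{thm}

Finally we fix $\om_0$ and let $\nu$ be small. Set
\[
\Phi^\nu_t(x,y)=\nu^{-3/2}t^{-5/2}\,\bO\Bigl(\frac x{\sqrt{\nu t^3}},\frac y{\sqrt{\nu t}}\Bigr),\qquad\text{so that}\quad\|\Phi^\nu_t\|_{L^1}=(\pi\nu t)^{-1/2}.
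\]

\begin{thm}[Small viscosity]\label{thm4}
Let $\om_0\in L^2$, $(1+|x|+y^2)\om_0\in L^1$ and $0<\nu\le1$. The constants below depend on these two norms of $\om_0$, but not on $\nu$.

\textup{(i)} If $\om_0$ has one sign, then
\[
\|\om(t)-M_2\Phi^\nu_t\|_{L^1}\le \frac{C}{\nu t}\qquad\text{for all }t>0 .
\]

\textup{(ii)} Without any sign condition, for $\epsilon>0$ and $t\ge C_\epsilon\nu^{-2-\epsilon}$,
\[
\sqrt{\nu t}\,\|\om(t)-M_2\Phi^\nu_t\|_{L^1}\le C_\epsilon\Bigl(\frac1{\sqrt{\nu t}}+\frac1{\nu^2t}\Bigr)\log t .
\]
\end{thm}

\begin{rmk}
Let $M_2\ne0$. Since $\|\om(t)\|_{L^1}\le\|\om_0\|_{L^1}$, the relative error in $L^1$ is at least $1-C\sqrt{\nu t}$. By (i) it is at most $C/\sqrt{\nu t}$ for one-signed data of any size. So $\nu^{-1}$ is the exact time scale on which the profile appears. For fixed data the number $R$ in \eqref{old} is of order $\nu^{-(m+1)/2}$, and the waiting time there exceeds $\nu^{-126}$.
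\end{rmk}

\begin{rmk}
The conjecture in the introduction of \cite{LMZ} involves constants $A_n^2$, which equal $e^{-i\frac\pi6\sgn\ell}\Ai'(\xi_n)^2$. Formula \eqref{airy} is the conjectured one with the integrand multiplied by $e^{i\frac\pi6\sgn\ell}$. This factor is present in the formal computation of \cite[Section 2.1]{LMZ} until its last line. Expansions of this type are classical for Brownian areas; see \cite{Ja}.
\end{rmk}

\begin{rmk}
We do not know whether the exponents $3$ and $\frac52$ in Theorem \ref{thm2} are optimal. We also do not know whether the sign condition can be removed from Theorem \ref{thm4}(i).
\end{rmk}

We now describe the proof, which has three main ingredients.

The first is a Nash inequality that retains the enhanced dissipation in the presence of a large divergence-free drift. It rests on a critical-layer form of the transfer of regularity in kinetic equations \cite{Bo}; a related kinetic Nash inequality appears in \cite{HLW}. In units where $\nu=1$, it shows that the flow moves vorticity vertically by at most $C(R^{3/2}+\sqrt t)$. Diffusion covers the distance $R^{3/2}$ in time $R^3$.

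The second is a normal form, in the spirit of \cite{Sh}. After the usual symmetrization of the Biot--Savart law \cite{ISG}, the main quadratic term is a derivative along the shear, and a localized kinetic energy cancels it.

The third concerns one-signed data. The Hamiltonian, used for $\nu=0$ in \cite{GL}, controls the second vertical moment. Together with a damping estimate for $u_2$, this yields a superlinear iteration, which dissipates the vorticity within one diffusive time, however small $\nu$ is.

Section \ref{s2} treats the linear semi-group and proves Theorem \ref{thm1}. Section \ref{s3} contains the a priori estimates. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{s4}, and Theorem \ref{thm4} in Section \ref{s5}.

\smallskip
\noindent\textbf{Notations.}
We write $z=(x,y)$, $Z=(X,Y)$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$. The norm of an operator from $L^q$ to $L^r$ is $\|\cdot\|_{q\to r}$. In double integrals $\om'$ stands for $\om(z')$. A hat denotes the Fourier transform in $x$, and $P_{>\rho}$, $P_{\le\rho}$ are the sharp cutoffs to $|k|>\rho$ and $|k|\le\rho$. In Sections \ref{s2}--\ref{s4} we take $\nu=1$ and write $\Phi_t=\Phi^1_t$. This is no restriction: $\om(t,\sqrt\nu z)$ solves \eqref{NS} with viscosity $1$, and its self-similar form is $\nu^{-3/2}\Omega$.

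\section{The linear semi-group}\label{s2}

\subsection{A transport inequality}
In this subsection $\|\cdot\|$ is the norm of $L^2(0,\infty)$, and $\|\varphi\|_{(k)}^2=\|\varphi'\|^2+k^2\|\varphi\|^2$.

\begin{lem}\label{transport}
Let $k\neq0$, $c\in\R$, $f\in H^1_0(0,\infty)$ and $g_0,g_1,g_2\in L^2(0,\infty)$ satisfy
\[
ik(y-c)f=g_0+ikg_1+g_2' .
\]
Let $\varphi\in H_0^1$ solve $\varphi''-k^2\varphi=f$. Then for every $\delta>0$,
\[
\|f\|+\Bigl(\frac{|k|}\delta\Bigr)^{1/2}\|\varphi\|_{(k)}\lesssim \cD_\delta:=\delta\|f'\|+\frac{\|g_0\|}{|k|\delta}+\frac{\|g_1\|}{\delta}+\frac{\|g_2\|}{|k|\delta^2}.
\]
\end{lem}

\begin{proof}
Put $\chi_0=\frac{\delta^2}{(y-c)^2+\delta^2}$ and $\chi_1=\frac{y-c}{(y-c)^2+\delta^2}$, so that $1=\chi_0+(y-c)\chi_1$. For $\phi\in H_0^1$, the equation gives
\[
\Bigl|\int f\bar\phi\Bigr|\le\int\chi_0|f||\phi|+\Bigl(\frac{\|g_0\|}{|k|}+\|g_1\|\Bigr)\|\chi_1\phi\|+\frac{\|g_2\|}{|k|}\|(\chi_1\phi)'\| .
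\]
Take $\phi=f$. We have $\int\chi_0\le\pi\delta$, $\|f\|_\infty^2\le2\|f\|\|f'\|$, $|\chi_1|\le\delta^{-1}$ and $|\chi_1'|\le\delta^{-2}$. Hence $\|f\|^2\lesssim\cD_\delta\|f\|+\cD_\delta^2$, and $\|f\|\lesssim\cD_\delta$.

If $|k|\delta\ge1$, the bound on $\varphi$ follows from $|k|\|\varphi\|_{(k)}\le\|f\|$. If $|k|\delta\le1$, take $\phi=\varphi$ and use $\|\varphi\|_\infty\le|k|^{-1/2}\|\varphi\|_{(k)}$. Since $\|\chi_0\|+\delta\|\chi_1\|+\delta^2\|\chi_1'\|\lesssim\delta^{1/2}$, we obtain
\[
\|\varphi\|_{(k)}^2\lesssim(\delta/|k|)^{1/2}\|\varphi\|_{(k)}\bigl(\|f\|+\cD_\delta\bigr).\qedhere
\]
\end{proof}

\subsection{The integral kernel and the profile}
Let $K(t)$ be the Dirichlet semi-group of $\p_y^2-y\p_x$. The semi-group of the linear part of \eqref{NS} is $S(t)=e^{t\p_x^2}K(t)$. By scaling, $K(t)$ has a kernel of the form
\[
t^{-2}\kappa\bigl(t^{-3/2}(x-x'),\,t^{-1/2}y,\,t^{-1/2}y'\bigr).
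\]

\begin{lem}\label{kernel}
The function $\kappa(X,Y,Y')$ is nonnegative and smooth on $\R\times[0,\infty)^2$. It vanishes at $Y=0$, and $\kappa=\p_{Y'}^2\kappa=0$ at $Y'=0$. For each multi-index $\alpha$,
\[
|\p^\alpha\kappa|\le C_\alpha\exp\bigl(-c(X-Y')^2-c(Y-Y')^2\bigr).
\]
\end{lem}

\begin{proof}
The Fourier transform in $x$ of the kernel of $K(t)$ is the kernel $q_t(k;y,y')$ of $e^{-tH_k}$, where $H_k=-\p_y^2+iky$ with the Dirichlet condition. It is symmetric in $(y,y')$.

If $(H_1-ic)f=g$ with $c\in\R$, then $\|f'\|^2\le\|f\|\|g\|$. Lemma \ref{transport} with $g_0=g$, $g_1=0$, $g_2=f'$, $\delta=1$ gives $\|f\|\lesssim\|f'\|+\|g\|$. Thus $\|f\|\lesssim\|g\|$ uniformly in $c$. We use the Gearhart--Pr\"uss theorem in the form of \cite{We}: if $H$ is m-accretive and $\|(H-ic)f\|\ge\Psi\|f\|$ for all real $c$, then $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$. After scaling we get $\|e^{-tH_k}\|_{2\to2}\lesssim e^{-c|k|^{2/3}t}$. Since $|q_t|$ is dominated by the heat kernel, splitting $e^{-tH_k}$ into three factors yields $|q_t|\lesssim e^{-c|k|^{2/3}}$ for $\frac12\le t\le2$.

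Near any $y_0\ge0$, the function $e^{iky_0t}q_t$ solves the heat equation with potential $ik(y-y_0)$. Interior and boundary parabolic estimates, on cylinders of radius $\langle k\rangle^{-1/3}$, bound each $y$-derivative at the cost of a factor $\langle k\rangle^{1/3}$, uniformly in $y_0$. The same argument then applies in $y'$. Hence all derivatives of $\kappa$ are bounded.

By the maximum principle, $\kappa$ lies between $0$ and the whole-plane kernel
\[
\tfrac{\sqrt3}{2\pi}\exp\bigl(-\tfrac14(Y-Y')^2-3(X-\tfrac{Y+Y'}2)^2\bigr).
\]
The interpolation inequality $\|\p^\alpha\kappa\|_{L^\infty}^2\lesssim\|\kappa\|_{L^\infty}\|\kappa\|_{C^{2|\alpha|}}$ on unit cubes gives the Gaussian bounds. The equation for $q_t$ in $y'$, evaluated at $y'=0$, gives $\p_{y'}^2q_t=0$ there.
\end{proof}

It follows that, for $t>0$ and $1\le q\le\infty$,
\begin{equation}\label{S}
\begin{gathered}
\|S(t)\|_{1\to\infty}\lesssim t^{-2},\qquad \|S(t)\dive\|_{q\to q}\lesssim t^{-1/2},\qquad \|S(t)\p_x\|_{1\to1}\lesssim t^{-3/2},\\
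\|\p_x^i\p_y^jS(t)^*\|_{\infty\to\infty}\lesssim t^{-(3i+j)/2}.
\end{gathered}
\end{equation}
Since $\int\kappa\,dX$ is the Dirichlet heat kernel, we also have
\begin{equation}\label{erf}
S(t)^*y=K(t)^*y=y,\qquad S(t)^*1=K(t)^*1=\erf\Bigl(\frac y{2\sqrt t}\Bigr)\le\frac y{\sqrt{\pi t}}.
\end{equation}

Consider the nonnegative function $\p_{Y'}\kappa(X,Y,0)$. It has Gaussian decay, and by \eqref{erf} its $M_2$ is $1$ and its integral is $\pi^{-1/2}$. Its self-similar extension is the $y'$-derivative at $y'=0$ of the kernel of $K(t)$, so it is a null vector of $\cL$. By the uniqueness recalled above,
\[
\bO=\p_{Y'}\kappa(\cdot,\cdot,0),\qquad K(s)\Phi_t=\Phi_{t+s}.
\]

\begin{proof}[Proof of \eqref{airy}]
For $\mu>0$, the kernel of $\exp(\p_y^2-\mu^3y)$ is the Laplace transform of $\kappa$ in $X$. The self-adjoint operator $\p_y^2-\mu^3y$ has the orthonormal eigenbasis $\mu^{1/2}\Ai(\mu y+\xi_n)/\Ai'(\xi_n)$, with eigenvalues $\mu^2\xi_n$. Therefore
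\[
\int_\R e^{-\mu^3X}\kappa(X,Y,Y')\,dX=\sum_{n\ge1}\mu\, e^{\mu^2\xi_n}\frac{\Ai(\mu Y+\xi_n)\Ai(\mu Y'+\xi_n)}{\Ai'(\xi_n)^2}.
\]
The left side is entire in $\mu$. Comparison in the Airy equation along rays gives
\[
|\Ai(\xi_n+\zeta)|\le|\Ai'(\xi_n)|\,|\zeta|\exp\bigl(|\zeta|(|\xi_n|+|\zeta|)^{1/2}\bigr),\qquad\zeta\in\mathbb C .
\]
Since $|\xi_n|\approx n^{2/3}$, the series converges locally uniformly for $|\arg\mu|<\pi/4$ and $Y,Y'\in\mathbb C$. The identity thus extends to the value of $\mu$ in \eqref{airy}, for which $\mu^3=i\ell$. Differentiate at $Y'=0$ and invert the Fourier transform.
\end{proof}

\begin{lem}\label{L1lin}
For $t>0$,
\[
\|S(t)f-M_2(f)\Phi_t\|_1\lesssim t^{-1}\|y^2f\|_1+t^{-3/2}\|xf\|_1+t^{-5/2}|M_2(f)| .
\]
\end{lem}

\begin{proof}
We have $\|\kappa(\cdot-X',\cdot,Y')-Y'\bO\|_1\lesssim Y'^2+|X'|$. This is trivial for $Y'\ge1$, and it follows from Lemma \ref{kernel} for $Y'\le1$. Rescale, and use $\|(e^{t\p_x^2}-1)\Phi_t\|_1\lesssim t^{-5/2}$.
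\end{proof}

\subsection{Decay in weighted spaces}
Fix $p$ and $m\ge m_p$. For $T>0$ set
\[
w_T=\bigl(1+T^{-3}x^2+T^{-1}y^2\bigr)^{1/2},\qquad [f]_T=T^{m_p/2}\|w_T^mf\|_p .
\]
Then $\|\Omega(t)\|_{L^p(m)}=[\om(t)]_{1+t}$, and $[\cdot]_T\approx[\cdot]_{T'}$ when $T\approx T'$. We also allow the \emph{vertical case}, in which $p=m=1$, $\gamma=0$, and the term $T^{-3}x^2$ is deleted from $w_T$.

If $p>1$, then $m-1-2\gamma\ge4/p'$. So H\"older's inequality gives, in all cases,
\begin{equation}\label{holder}
T^{1/2}\|f\|_1+\|yf\|_1\lesssim T^{1/2}\|w_T^{1+2\gamma}f\|_1\lesssim[f]_T .
\end{equation}

\begin{prop}\label{lin}
Let $T\ge1$. Then
\begin{align}
[S(\tau)f]_T\lesssim[f]_T,\qquad[S(\tau)\dive f]_T&\lesssim\tau^{-1/2}[f]_T&&(0<\tau\le4T),\label{lina}\\
[S(t)f-M_2(f)\Phi_t]_t&\lesssim(T/t)^\gamma[f]_T&&(t\ge T).\label{linb}
\end{align}
The left side of \eqref{linb} tends to $0$ as $t\to\infty$. The first bound in \eqref{lina} and the bound \eqref{linb} also hold for $K$.
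\end{prop}

\begin{proof}
The kernels of $K(\tau)$ and $\sqrt\tau K(\tau)\p_y$ are bounded by $C\tau^{-2}e^{-cr^2}$, where $r^2=\tau^{-3}(x-x'-\tau y')^2+\tau^{-1}(y-y')^2$. For $\tau\le4T$ we have $w_T(z)\lesssim(1+r)w_T(z')$, so Schur's test applies. It applies in the same way to $e^{\tau\p_x^2}$ and $\sqrt\tau\p_xe^{\tau\p_x^2}$, because $\sqrt\tau\lesssim T^{3/2}$. This proves \eqref{lina}.

Put $\lambda=T/t$ and $F(Z)=t^{5/2}f(t^{3/2}X,t^{1/2}Y)$. Then $[F]_\lambda=[f]_T$ and $M_2(F)=M_2(f)$. The left side of \eqref{linb} equals $[e^{t^{-2}\p_X^2}K(1)F-M_2(F)\bO]_1$. Since $[(e^{t^{-2}\p_X^2}-1)\bO]_1\lesssim t^{-2}$, it is enough to show that
\[
[K(1)F-M_2(F)\bO]_1\lesssim\lambda^\gamma[F]_\lambda .
\]
In the vertical case this follows from \eqref{erf} and \eqref{holder}. In the other cases we split $F$ at $|Z|=1$.

For $|Z|>1$ we have $w_1\lesssim\lambda^{1/2}w_\lambda$. By \eqref{lina} and \eqref{holder}, this part contributes at most $C\lambda^{(m-m_p)/2}[F]_\lambda$.

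For $|Z'|\le1$, Taylor's formula and Lemma \ref{kernel} give
\[
|\kappa(X-X',Y,Y')-Y'\bO(X,Y)|\lesssim Y'(Y'^2+|X'|)e^{-c|Z|^2}\lesssim\lambda^{\frac12+\gamma}w_\lambda(Z')^{1+2\gamma}e^{-c|Z|^2}.
\]
Here we used $Y'^2+|X'|\le Y'^{2\gamma}+|X'|^{2\gamma/3}$. By \eqref{holder}, this part contributes at most $C\lambda^\gamma[F]_\lambda$.

For $f\in C_c^\infty$, the limit follows from \eqref{linb} with a larger $m$. It extends to all $f$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Only the semi-group bound remains. With $\tau=\log(1+t)$, the function $e^{\tau\cL}F_0$ is $K(t)F_0$ in self-similar variables. Apply Proposition \ref{lin} with $T=1$, and note that $[\Phi_{1+t}-\Phi_t]_t\lesssim t^{-1}$ for $t\ge1$.
\end{proof}

\section{A priori estimates}\label{s3}

\subsection{Enhanced dissipation with a drift}
For a bounded divergence-free field $b$, let $U(t,s)$ be the Dirichlet propagator of
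\[
\p_t\theta+y\p_x\theta+b\cdot\nabla\theta=\Delta\theta .
\]
It is positive and contracts every $L^q$. Nash's argument \cite{Na} gives, independently of $b$,
\begin{equation}\label{nash}
\|U(s+T,s)\|_{1\to2}^2+\|U(s+T,s)\|_{1\to\infty}\lesssim T^{-1}.
\end{equation}

\begin{prop}\label{drift}
Let $B_1=\|b_1\|_{L^\infty L^\infty}$ and $B_2=\|b_2\|_{L^2L^\infty}$, the time norms being taken on $[s,s+T]$. Then
\begin{equation}\label{drift1}
\|U(s+T,s)\|_{1\to\infty}\lesssim T^{-2}(1+B_2)+T^{-4}B_1^6 .
\end{equation}
In particular,
\begin{equation}\label{drift2}
\|U(s+T,s)\|_{1\to\infty}\lesssim T^{-2}\bigl(1+\sqrt T\,\|b\|_{L^\infty L^\infty}\bigr).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{nash} we may assume $T\ge1$. Let $s=0$, $\|\theta(0)\|_1=1$ and $E(t)=\|\theta(t)\|_2^2$. For $\tau\le T/2$, choose $\zeta\in C_c^\infty(\tau,2\tau)$ with $0\le\zeta\le1$, $|\zeta'|\lesssim1/\tau$ and $\int\zeta^2\ge\tau/2$. The function $F=\zeta\theta$ satisfies
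\[
(\p_t+y\p_x)F=g_0+\p_xg_1+\p_yg_2,\qquad g_0=\zeta'\theta,\quad (g_1,g_2)=\zeta(\nabla\theta-b\theta).
\]
In the norm of $L^2_{t,z}$, the energy identity gives
\[
\|\p_yF\|+\sqrt\tau\|g_0\|+\frac{\|g_1\|}{1+\sqrt\tau B_1}+\frac{\|g_2\|}{1+B_2}\lesssim E(\tau)^{1/2}.
\]

Let $0<\eta<1$, and suppose that $\tau\ge\tau_0:=\eta^{-4}(1+B_1^2)$. Put $\delta=\eta\sqrt\tau$ and $\rho=(1+B_2)\delta^{-3}$. Take the Fourier transform in $(t,x)$, and apply Lemma \ref{transport} for $|k|>\rho$. This gives
\[
\|P_{>\rho}F\|\lesssim\Bigl(\delta+\frac1{\rho\delta\sqrt\tau}+\frac{1+\sqrt\tau B_1}{\delta}+\frac{1+B_2}{\rho\delta^2}\Bigr)E(\tau)^{1/2}\lesssim\delta E(\tau)^{1/2}.
\]
For $|k|\le\rho$, use the one-dimensional inequality $\|f\|_2^2\lesssim\delta^2\|f'\|_2^2+\delta^{-1}\|f\|_1^2$ and the bound $\|\hat\theta(t,k,\cdot)\|_{L^1_y}\le1$. They give $\|P_{\le\rho}F\|^2\lesssim\delta^2E(\tau)+\tau\rho/\delta$. Since $\|F\|^2\ge\tau E(2\tau)/2$, we arrive at
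\[
E(2\tau)\le C\eta^2E(\tau)+C\eta^{-4}(1+B_2)\tau^{-2}.
\]
Fix $\eta$ so that $C\eta^2\le\frac1{16}$. Then $\tau^4E(\tau)$ increases by at most $C(1+B_2)\tau^2$ when $\tau$ is doubled. For $\tau\le2\tau_0$ it is at most $C\tau_0^3$, by \eqref{nash}. Hence $T^4E(T)\lesssim\tau_0^3+(1+B_2)T^2$.

This bounds $\|U\|_{1\to2}^2$ by the right side of \eqref{drift1}. The adjoint equation has the same form after reversing $t$ and $x$, so the same bound holds for $\|U\|_{2\to\infty}^2$. Composing the two halves of the time interval proves \eqref{drift1}. Finally, \eqref{drift2} follows from \eqref{drift1} if $\|b\|_{L^\infty L^\infty}\le\sqrt T$, and from \eqref{nash} otherwise.
\end{proof}

\subsection{The velocity and the weighted norms}
Let $\bar z'=(x',-y')$ and $G(z,z')=\frac1{2\pi}\log\frac{|z-\bar z'|}{|z-z'|}$, so that $\psi=-\int G\om'$. We have
\begin{equation}\label{G}
0\le G\lesssim\log\Bigl(1+\frac{2y}{|z-z'|}\Bigr),\qquad|\nabla_zG|\lesssim\min\Bigl\{\frac1{|z-z'|},\frac{y'}{|z-z'|^2}\Bigr\}.
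\end{equation}
Put $V(t)=(\|\om(t)\|_1\|\om(t)\|_\infty)^{1/2}$, which is non-increasing. Splitting the integral at an optimal radius gives
\begin{equation}\label{BS}
\|u\|_\infty\le\sup_z\int|\nabla_zG||\om'|\lesssim V,\qquad\|u\|_\infty\lesssim\|\om\|_\infty^{2/3}\|y\om\|_1^{1/3}.
\end{equation}
The kernel $\p_xG$ changes sign when $z$ and $z'$ are exchanged. Hence $\int u_2\om=0$, which is the conservation of $M_2$. From now on $U$ is the propagator with $b=u$, so that $\om(t)=U(t,0)\om_0$.

\begin{prop}\label{vel}
Let $R\ge2$ and $\|\om_0\|_1\le R$. Then
\begin{equation}\label{V}
V(t)\lesssim\min\Bigl\{\frac R{\sqrt t},\ \frac{R^2}{t^{3/2}}+\frac Rt\Bigr\},\qquad\int_0^tV\lesssim R^{3/2}+\sqrt t .
\end{equation}
For $t\ge R^2$ we have
\begin{equation}\label{smooth}
\|\om(2t)\|_\infty\lesssim t^{-2}\|\om(t)\|_1 .
\end{equation}
For $T\ge R^3$, $0\le t\le T$, $1\le p<\infty$ and any $n\ge0$,
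\begin{equation}\label{weight}
\|w_T^nU(t,0)f\|_p\le C_{n,p}\|w_T^nf\|_p .
\end{equation}
\end{prop}

\begin{proof}
Let $B(t)=\sqrt tV(t)$. By \eqref{nash}, $B\lesssim R$. By \eqref{drift2}, $B(2t)^2\lesssim R^2(1+B(t))/t$. Thus
\[
B(2t)\le Cq(2t)+\tfrac14B(t),\qquad q(t)=R^2t^{-1}+Rt^{-1/2}.
\]
The supremum of $B/q$ over a bounded time interval is finite, and $q(t)\le2q(2t)$. So this supremum is at most $2C$, which proves the first part of \eqref{V}. The second part follows by using $Rs^{-1/2}$ for $s\le R$ and the other bound for $s\ge R$.

For $t\ge R^2$ we have $B(t)\lesssim1$, so \eqref{drift2} gives \eqref{smooth}.

For $\theta=U(t,0)f$ and $W=w_T^{np}$,
\[
\frac d{dt}\int W|\theta|^p\le\int|\theta|^p(y\p_x+u\cdot\nabla+\Delta)W\lesssim\bigl(T^{-1}+T^{-1/2}V\bigr)\int W|\theta|^p .
\]
Gronwall's inequality and \eqref{V} give \eqref{weight}.
\end{proof}

\subsection{Comparison with the linear evolution}
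In this subsection we assume that
\begin{equation}\label{hyp}
R\ge2,\qquad\|\om_0\|_1\le\Gamma\le R,\qquad\|y\om_0\|_1\le\Gamma\sqrt R,
\end{equation}
and we put
\[
\cE(T)=\Gamma R\,\bigl(T^{-1}+R^{3/2}T^{-3/2}\bigr)\log T .
\]

\begin{lem}\label{nf}
For $T\ge R^2$ we have $\|S(T/2)\om(T/2)-S(T)\om_0\|_1\lesssim\cE(T)$.
\end{lem}

\begin{proof}
Let $\phi_T\in C_c^\infty$ with $|\phi_T|\le1$, and $\phi(s)=S(T-s)^*\phi_T$. We must bound the increment of $\int\phi\om$ on $[0,T/2]$. On this interval $|\p_x^i\p_y^j\phi|\lesssim T^{-(3i+j)/2}$, and $\frac d{ds}\int\phi\om=\int\om u\cdot\nabla\phi$. The interval $[0,1/T]$ contributes at most $CT^{-1/2}\Gamma\int_0^{1/T}V\lesssim\Gamma R/T$. So let $1/T\le s\le T/2$.

Define
\[
a(s,z,z')=\int_0^1\p_y^2\phi\bigl(s,z'+r(z-z')\bigr)\,dr,\qquad Q(s)=\iint aG\,\om\om' .
\]
The function $a$ is symmetric in $(z,z')$. The shear flow is linear, so it carries segments to segments. Moreover $(\p_s+y\p_x)\p_y^2\phi=-\Delta\p_y^2\phi-2\p_x\p_y\phi$. Therefore
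\[
|a|\lesssim T^{-1},\qquad|\nabla_{z,z'}a|\lesssim T^{-3/2},\qquad|\Delta_za|+|(\p_s+y\p_x+y'\p_{x'})a|\lesssim T^{-2}.
\]

We also have $\p_y\phi(z)-\p_y\phi(z')=a(y-y')+O(T^{-2}|x-x'|)$. Symmetrizing the term $\int\om u_2\p_y\phi$, and bounding $\int\om u_1\p_x\phi$ directly, we find
\begin{equation}\label{nf1}
\frac d{ds}\int\phi\om=-\frac12\iint a\,(y-y')\p_xG\,\om\om'+O\bigl(T^{-2}\Gamma^2+T^{-3/2}\Gamma V\bigr).
\end{equation}
Both $G$ and $\om$ vanish on the boundary, so
\[
\frac12\frac{dQ}{ds}=\iint\Bigl[\frac12(\p_s+y\p_x+y'\p_{x'})+u(z)\cdot\nabla_z+\Delta_z\Bigr](aG)\,\om\om' .
\]
Since $(y\p_x+y'\p_{x'})G=(y-y')\p_xG$, the first operator cancels the main term of \eqref{nf1}. It leaves an error $O(T^{-2}\cG)$, where $\cG=\iint G|\om||\om'|$.

For the second operator, note that $u(z)\cdot\int\nabla_zG\,\om'=-u\cdot\nabla\psi=0$. Its contribution therefore equals
\[
\iint\bigl[G\,u\cdot\nabla_za+(a(z,z')-a(z,z))\,u\cdot\nabla_zG\bigr]\om\om'=O\bigl(T^{-3/2}V(\cG+\Gamma^2)\bigr).
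\]
The third operator contributes $-\int a(z,z)\om^2+O(T^{-3/2}\Gamma V+T^{-2}\cG)$. Altogether,
\begin{equation}\label{nf2}
\Bigl|\frac d{ds}\Bigl(\int\phi\om+\frac Q2\Bigr)\Bigr|\lesssim\bigl(T^{-2}+T^{-3/2}V\bigr)(\Gamma R+\cG)+T^{-1}\|\om\|_2^2 .
\end{equation}

To bound $\cG$, split \eqref{G} at $|z-z'|=\sqrt s$ and use $\|\om\|_\infty\lesssim\Gamma/s$. This gives
\[
\int G|\om'|\lesssim\Gamma\log(2+y/\sqrt s)\lesssim\Gamma(\log T+y/T).
\]
Also $\|y\om(s)\|_1\le\|y\om_0\|_1+C\Gamma\int_0^sV\lesssim\Gamma T$. Hence $\cG\lesssim\Gamma^2\log T$ and $|Q|\lesssim T^{-1}\Gamma^2\log T$. Integrate \eqref{nf2}, using \eqref{V} and $\|\om\|_2^2\lesssim\Gamma^2/s$.
\end{proof}

\begin{prop}\label{comp}
For $\epsilon>0$ and $T\ge C_\epsilon R^{2+\epsilon}$,
\[
\|\om(T)-S(T)\om_0\|_1+T^2\|\om(T)-S(T)\om_0\|_\infty\le C_\epsilon\cE(T).
\]
\end{prop}

\begin{proof}
Let $T\ge4R^2$. By \eqref{smooth}, $V(T/2)\lesssim T^{-1}\|\om(T/4)\|_1$. Duhamel's formula and \eqref{S} then give
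\begin{equation}\label{last}
\|\om(T)-S(\tfrac T2)\om(\tfrac T2)\|_1+T^2\|\om(T)-S(\tfrac T2)\om(\tfrac T2)\|_\infty\lesssim T^{-1/2}\|\om(\tfrac T4)\|_1^2 .
\end{equation}
Put $d(T)=\|\om(T)-S(T)\om_0\|_1\le2\Gamma$. By \eqref{erf} and \eqref{hyp},
\[
\|\om(T/4)\|_1^2\lesssim\Gamma^2R/T+\Gamma d(T/4).
\]
With Lemma \ref{nf} we obtain $d(T)\lesssim\cE(T)+RT^{-1/2}d(T/4)$. For $T\ge4^nR^2$, iterating $n$ times gives $d(T)\le C_n(\cE(T)+(RT^{-1/2})^n\Gamma)$. If $T\ge R^{2+\epsilon}$, a suitable $n=n(\epsilon)$ makes the last term at most $\Gamma/T$. This proves the $L^1$ bound.

The $L^\infty$ bound follows from \eqref{last} and from $\|S(\frac T2)(\om(\frac T2)-S(\frac T2)\om_0)\|_\infty\lesssim T^{-2}d(\frac T2)$.
\end{proof}

\section{Proof of the main theorem}\label{s4}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $N=[\om_0]_1$ and assume $\epsilon<\frac12$. By \eqref{holder}, hypothesis \eqref{hyp} holds with $\Gamma=CN$, after multiplying $R$ by a constant.

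\smallskip\noindent\textbf{Step 1: convergence.}
This step also covers the vertical case. We claim that for $1\le s<t$,
\begin{equation}\label{duh}
[S(t-s)\dive(u\om)(s)]_t\lesssim\Bigl(\frac st\Bigr)^\gamma\bigl(s^{-1/2}+(t-s)^{-1/2}\bigr)\|u(s)\|_\infty[\om(s)]_s .
\end{equation}
For $t\le3s$ this is \eqref{lina}. For $t\ge3s$, write $S(t-s)=S(t-2s)S(s)$. By \eqref{erf}, $M_2(S(s)\dive(u\om))=-\int u_2\om=0$. So \eqref{lina} and \eqref{linb} give the claim. Similarly $[S(t-s)f]_t\lesssim[f]_s$, with an additional factor $(s/t)^\gamma$ if $M_2(f)=0$.

For $s\ge R^2$ we have $\|u(s)\|_\infty\lesssim R/s$. Hence, for $t\ge t_0\ge R^2$,
\begin{equation}\label{duh2}
[\om(t)-S(t-t_0)\om(t_0)]_t\lesssim Rt_0^{-1/2}\sup_{t_0\le s\le t}[\om(s)]_s .
\end{equation}
The supremum is finite by \eqref{weight}. If $C_0$ is large and $t_0\ge C_0R^2$, it can be absorbed, and
\begin{equation}\label{bdd}
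\sup_{t\ge t_0}[\om(t)]_t\lesssim[\om(t_0)]_{t_0}.
\end{equation}
By Proposition \ref{lin}, $[S(t-t_0)\om(t_0)-M_2\Phi_t]_t\to0$ as $t\to\infty$. Letting $t\to\infty$ and then $t_0\to\infty$ in \eqref{duh2}, we conclude that $[\om(t)-M_2\Phi_t]_t\to0$.

\smallskip\noindent\textbf{Step 2: the solution at time $R^3$.}
Let $T_0=C_0R^3$, with $C_0$ large. For $T\in\{T_0,2T_0\}$ we show that $D=\om(T)-S(T)\om_0$ satisfies
\begin{equation}\label{R3}
[D]_T\lesssim\bigl(T^{-\gamma}+R^{-\frac12+\epsilon}\bigr)N .
\end{equation}
Proposition \ref{comp} and interpolation give
\[
T^{m_p/2}\|D\|_p\lesssim\sqrt T\,\cE(T)\lesssim NR^{-1/2}\log R .
\]
This proves \eqref{R3} on the set $\{w_T\le R^{\epsilon'}\}$, where $\epsilon'=\epsilon/(2m)$.

On the complement, write $\om_0=f_1+f_2$ with $f_1=\om_0\mathbf 1_{|z|\le\sqrt T}$. Then $D=(U(T,0)-S(T))(f_1+f_2)$, and \eqref{weight} holds for $S(T)$ as well. On the support of $f_2$ we have $w_T\lesssim T^{-1/2}w_1$. So $f_2$ contributes at most $CT^{-(m-m_p)/2}N\lesssim T^{-\gamma}N$. On the support of $f_1$ we have $w_T\le2$. By \eqref{weight} with $n>m$, the contribution of $f_1$ is at most $C_nT^{m_p/2}R^{-\epsilon'(n-m)}N$. For large $n$ this is $O(N/R)$, and \eqref{R3} follows.

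\smallskip\noindent\textbf{Step 3: the rate.}
By \eqref{R3}, \eqref{linb} and \eqref{bdd}, $[\om(s)]_s\lesssim N$ for $s\ge T_0$. Let $T_1=2T_0$. For $s\ge T_1$, \eqref{holder} and \eqref{smooth} give $\|y\om(s)\|_1\lesssim N$ and $\|\om(s)\|_\infty\lesssim Ns^{-5/2}$. Hence $\|u(s)\|_\infty\lesssim Ns^{-5/3}$, by \eqref{BS}. For $t\ge T_1$,
\[
\om(t)-S(t)\om_0=S(t-T_1)\bigl(\om(T_1)-S(T_1)\om_0\bigr)-\int_{T_1}^tS(t-s)\dive(u\om)\,ds .
\]
The function $\om(T_1)-S(T_1)\om_0$ has $M_2=0$. Since $\gamma<\frac76$, \eqref{R3} and \eqref{duh} yield
\[
[\om(t)-S(t)\om_0]_t\lesssim\Bigl(\frac{T_1}t\Bigr)^\gamma\bigl(T_1^{-\gamma}+R^{-\frac12+\epsilon}+RT_1^{-7/6}\bigr)N\lesssim t^{-\gamma}\bigl(1+R^{3\gamma-\frac12+\epsilon}\bigr)N .
\]
Together with \eqref{linb} for $T=1$ and $[\Phi_{1+t}-\Phi_t]_t\lesssim t^{-1}$, this proves \eqref{main}.

\smallskip\noindent\textbf{Step 4: optimality.}
Take a solution with $\om_0\in C_c^\infty$ and $M_2\ne0$. If both $\om$ and $\om(\cdot+1)$ converged at the rate $o(t^{-1})$, we would have $t[\Phi_{t+2}-\Phi_{t+1}]_t\to0$. But this quantity tends to the norm of $(\frac52+\frac32X\p_X+\frac12Y\p_Y)\bO$, a function with integral $\frac12\int\bO>0$. So the rate $t^{-1}$ cannot be improved.

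Now let $m$ be any exponent with $L^p(m)\subset L^1$. Put $t_n=4^n$ and $y_n=t_n^{3/2}$ for $n\ge1$. Let $f_n\ge0$ be the multiple of the indicator of $\{|x|\le t_n^{3/2},\ |y-y_n|\le t_n^{1/2}\}$ with $\|f_n\|_{L^p(m)}=n^{-2}$. Take $\om_0=\sum f_n$, so that $\om(t)\ge U(t,0)f_n\ge0$. Let $\chi\in C_c^\infty((-2,2)^2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]^2$. For $J\ge1$ set
\[
\chi_n(t,z)=\chi\Bigl(\frac{x-ty_n}{J^2t_n^{3/2}},\frac{y-y_n}{Jt_n^{1/2}}\Bigr).
\]
For large $n$ this function is supported in $\{y\ge y_n/2\}$, and
\[
|(\p_t+y\p_x+u\cdot\nabla+\Delta)\chi_n|\lesssim J^{-1}\bigl(t_n^{-1}+t_n^{-1/2}V\bigr).
\]
By \eqref{V}, a fixed large $J$ gives $\int\chi_n(t_n)\om(t_n)\ge\frac12\|f_n\|_1$ for all large $n$.

The support of $\chi_n(t_n)$ has area $O(t_n^2)$. On it, $w_{t_n}\gtrsim t_n$ and $\bO$ is exponentially small in $t_n$. By H\"older's inequality, the $L^p(m)$ norm of $\Omega(t_n)$ on this set is at least
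\[
c\,t_n^{m_p/2+m}\|f_n\|_p\gtrsim n^{-2}\,t_n^{-(m-m_p)/2}.
\]
This proves both remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The weighted $L^1$ convergence is Step 1 above in the vertical case. In particular $\|\om(t)\|_1=O(t^{-1/2})$. By \eqref{last} and \eqref{S},
\[
t^{5/2}\|\om(t)-M_2\Phi_t\|_\infty\lesssim\sqrt t\,\|\om(\tfrac t2)-M_2\Phi_{t/2}\|_1+|M_2|t^{-2}+\|\om(\tfrac t4)\|_1^2\to0 .
\]

Conversely, suppose that $\om_0$ has one sign and that $\sqrt t\|\om(t)\|_1$ is bounded. By \eqref{V} and \eqref{smooth}, $V\|\om\|_1\le C\min\{t^{-1/2},t^{-2}\}$. Duhamel's formula then gives $\|\om(t)-S(t)\om_0\|_1=O(t^{-1/2})$. By \eqref{erf}, $\sqrt t\int\erf(y/2\sqrt t)|\om_0|$ is bounded. Fatou's lemma shows that $y\om_0\in L^1$.
\end{proof}

\section{Estimates for small viscosity}\label{s5}

We now restore $\nu$, and write $S^\nu$ for the linear semi-group. After rescaling, Lemma \ref{L1lin} reads
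\begin{equation}\label{L1nu}
\|S^\nu(t)f-M_2(f)\Phi^\nu_t\|_1\lesssim\frac{\|y^2f\|_1}{\nu t}+\frac{\|xf\|_1}{\nu^{1/2}t^{3/2}}+\frac{|M_2(f)|}{\nu^{1/2}t^{5/2}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm4}\textup{(ii)}]
The function $\om_0(\sqrt\nu z)$ satisfies \eqref{hyp} with $\Gamma=R=C/\nu$. Proposition \ref{comp} gives
\[
\|\om(t)-S^\nu(t)\om_0\|_1\le C_\epsilon\,\nu\,\cE(t)\le C_\epsilon\bigl((\nu t)^{-1}+\nu^{-1}(\nu t)^{-3/2}\bigr)\log t .
\]
Combine this with \eqref{L1nu}.
\end{proof}

\subsection{A superlinear estimate}
On the diffusive scale, \eqref{NS} becomes
\begin{equation}\label{A}
\p_s\theta+A(y\p_x\theta+u\cdot\nabla\theta)=\Delta\theta ,
\end{equation}
where $A\ge1$ and $u$ is the velocity associated with $\theta$. The function $\theta(t/A,z/\sqrt A)$ solves the same equation with $A=1$. So by \eqref{drift1}, the propagator of \eqref{A} over an interval of length $\tau$ has $L^1\to L^\infty$ norm at most
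\begin{equation}\label{driftA}
C\tau^{-2}\bigl(A^{-1}+\|u_2\|_{L^2L^\infty}\bigr)+C\tau^{-4}\|u_1\|_{L^\infty L^\infty}^6 .
\end{equation}

We shall use, for $v\in H^1_0(\R^2_+)$,
\begin{equation}\label{hardy}
\|v/y\|_2\le2\|\nabla v\|_2,\qquad\|y^{-1/2}v\|_4\lesssim\|\nabla v\|_2 .
\end{equation}
The first bound is Hardy's inequality. For the second, apply Ladyzhenskaya's inequality on each square of a Whitney decomposition, sum, and use the first. Since $\|u\|_2^2=-\int\psi\theta$, Hardy's inequality also gives $\|u\|_2\le2\|y\theta\|_2$.

\begin{lem}\label{super}
There is an absolute constant $h_*\in(0,\frac12)$ with the following property. Let $\sigma,\tau\in(0,1]$ and $A^{-8/9}\le h\le h_*$. Suppose that a solution of \eqref{A} satisfies
\[
\|(1+y^2)\theta(s)\|_1\le\sigma,\qquad\|\theta(s)\|_\infty\le\sigma h\qquad\text{for }s\in I=[s_0,s_0+3\tau].
\]
Let $I'$ be the middle third of $I$. Then
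\begin{align}
\|\theta(s)\|_\infty&\lesssim\tau^{-4}h^{33/32}\|\theta(s_0)\|_1\qquad\text{for }s\ge s_0+2\tau,\label{sup1}\\
\|(1+y)u_2\theta\|_{L^2(I';L^1)}&\lesssim\tau^{-1/2}\sigma^2h^{37/32}.\label{sup2}
\end{align}
\end{lem}

\begin{proof}
The hypotheses, \eqref{BS} and the energy identity give, on $I$,
\begin{equation}\label{basic}
\begin{gathered}
\|(1+y)\theta\|_2+\|u\|_2+\|u\|_\infty+\|\nabla\theta\|_{L^2(I;L^2)}\lesssim\sigma h^{1/2},\\
\|y^{1/2}\theta\|_4\le\sigma h^{3/4},\qquad\|y^{3/2}\theta\|_{4/3}\le\sigma h^{1/4},\qquad\|\theta\|_8\le\sigma h^{7/8}.
\end{gathered}
\end{equation}
Put $\beta=h^{9/8}\ge A^{-1}$, $\Lambda=h^{-3/8}$, and $v=P_{>\beta}P_{\le\Lambda}u_2$.

We first bound $u_2-v$. The Dirichlet Green function of $k^2-\p_y^2$ is at most $y'$. Hence $|\hat\psi|\le\|y\theta\|_1\le\sigma$, and $\|P_{\le\beta}u_2\|_\infty\lesssim\sigma\beta^2$. The Marcinkiewicz and Calder\'on--Zygmund theorems give
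\[
\Lambda\|P_{>\Lambda}u_2\|_8+\|\nabla P_{>\Lambda}u_2\|_8\lesssim\|\nabla u\|_8\lesssim\|\theta\|_8 .
\]
By the inequality $\|f\|_\infty\lesssim\|f\|_8^{3/4}\|\nabla f\|_8^{1/4}$, we conclude that
\begin{equation}\label{rest}
\|u_2-v\|_\infty\lesssim\sigma\beta^2+\sigma\Lambda^{-3/4}h^{7/8}\lesssim\sigma h^{37/32}.
\end{equation}

Next choose $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$, $\zeta=1$ on $I'$, and $|\zeta'|\lesssim1/\tau$. Let $\cV=\|\zeta\nabla v\|$, where $\|\cdot\|$ is the norm of $L^2_{s,z}$. The function $F=\zeta\theta$ satisfies
\[
(A^{-1}\p_s+y\p_x)F=g_0+\p_xg_1+\p_yg_2,\quad g_0=A^{-1}\zeta'\theta,\quad(g_1,g_2)=\zeta(A^{-1}\nabla\theta-u\theta).
\]
We use $\|u_1\theta\|_2\le\|u\|_2\|\theta\|_\infty$ and $\|v\theta\|_2\le\|y^{-1/2}v\|_4\|y^{1/2}\theta\|_4$. By \eqref{hardy}, \eqref{basic} and \eqref{rest},
\[
\|g_0\|\lesssim\tau^{-1/2}\sigma\beta h^{1/2},\qquad\|g_1\|\lesssim\sigma h^{3/2},\qquad\|g_2\|\lesssim\sigma\beta h^{1/2}+h^{3/4}\cV .
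\]
Take the Fourier transform in $(s,x)$. For $\beta<|k|\le\Lambda$, apply Lemma \ref{transport} with $\delta=(\beta/|k|)^{1/3}$. The transform of $\zeta\nabla u_2$ has norm $|k|\|\varphi\|_{(k)}\lesssim(|k|\delta)^{1/2}\cD_\delta$. Hence
\begin{align*}
\cV&\lesssim\beta^{1/2}\|\p_yF\|+\beta^{-1/2}\bigl(\|g_0\|+\|g_2\|\bigr)+\Lambda^{2/3}\beta^{-1/6}\|g_1\|\\
&\lesssim\tau^{-1/2}\sigma h^{17/16}+h^{3/16}\cV .
\end{align*}
For small $h_*$ the last term is absorbed, so $\cV\lesssim\tau^{-1/2}\sigma h^{17/16}$.

We have $\sup_y|\hat v|\le|k|^{-1/2}\|\widehat{\nabla v}\|_{L^2_y}$. The Cauchy--Schwarz inequality in $k$ gives $\|v\|_\infty\lesssim(\log(\Lambda/\beta))^{1/2}\|\nabla v\|_2$. With \eqref{rest}, this yields
\[
\|u_2\|_{L^2(I';L^\infty)}\lesssim\tau^{-1/2}h^{33/32}.
\]
Now \eqref{sup1} follows from \eqref{driftA} on $I'$. Finally, by \eqref{hardy} and \eqref{basic},
\[
\|(1+y)v\theta\|_1\le\|v/y\|_2\|y\theta\|_2+\|y^{-1/2}v\|_4\|y^{3/2}\theta\|_{4/3}\lesssim\sigma h^{1/4}\|\nabla v\|_2 .
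\]
Together with \eqref{rest} and the bound on $\cV$, this proves \eqref{sup2}.
\end{proof}

\subsection{Vorticity of one sign}

\begin{proof}[Proof of Theorem \ref{thm4}\textup{(i)}]
Implicit constants may now depend on the two norms of $\om_0$, but not on $\nu$.

\smallskip\noindent\textbf{Step 1: moments.}
The solution keeps its sign, so $\|y\om(t)\|_1=|M_2|$. By \eqref{G}, $G\lesssim y+\log(1+|z-z'|^{-1})$. Hence
\[
\|u\|_2^2=\iint G\om\om'\lesssim(\|\om\|_1+\|\om\|_2)\|(1+y)\om\|_1\lesssim1 .
\]
The identity
\begin{equation}\label{stress}
u_2\om=\tfrac12\p_x(u_2^2-u_1^2)-\p_y(u_1u_2)
\end{equation}
gives $\frac d{dt}\int y^2\om=2\int u_1u_2+2\nu\int\om$. Also $\frac d{dt}\|u\|_2^2=-2\int u_1u_2-2\nu\|\om\|_2^2$. Adding these two relations bounds the second moment. Moreover
\[
\frac d{dt}\int\langle x\rangle|\om|\le\|y\om\|_1+\|u\|_2\|\om\|_2+\nu\|\om\|_1 .
\]
With \eqref{nash}, we obtain
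\begin{equation}\label{mom}
\|y^2\om(t)\|_1\lesssim1+\nu t,\qquad\|x\om(t)\|_1\lesssim1+t,\qquad\|\om(t)\|_\infty\lesssim(\nu t)^{-1}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the iteration.}
Let $t_0=J/\nu$, with $J$ large, and let $T\ge t_0$. The function $\theta(s,z)=\om(Ts,\sqrt{\nu T}z)$ solves \eqref{A} with $A=T$. By \eqref{mom},
\[
\|(1+y^2)\theta(s)\|_1+\|\theta(s)\|_\infty\le\sigma:=\frac C{\nu T}\qquad\text{for }\tfrac18\le s\le2 .
\]
Let $h_0\le h_*$ be a small absolute constant. Choose $J$ so large that $\sigma\le h_0$ and $A^{-8/9}\le h_0$ for all $T\ge t_0$. Define
\[
s_0=\tfrac18,\quad\tau_n=2^{-n-6},\quad s_{n+1}=s_n+2\tau_n,\quad h_{n+1}=\max\{h_n^{65/64},A^{-8/9}\}.
\]
As long as $h_n>A^{-8/9}$, we have $h_n=h_0^{(65/64)^n}$. So $C\tau_n^{-4}h_n^{1/64}\le1$ for these $n$, if $h_0$ is small enough. By induction, \eqref{sup1} with $\sigma$ replaced by $1$ gives $\|\theta(s)\|_\infty\le h_n$ for $s\ge s_n$. After finitely many steps,
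\[
\|\theta(s)\|_\infty\le h:=A^{-8/9}\qquad\text{for }s\ge\tfrac3{16}.
\]
One more application, with $\tau=\frac1{32}$, gives $\|\theta(s)\|_\infty\le Ch^{33/32}\sigma\le\sigma h$ for $s\ge\frac14$.

We can now apply Lemma \ref{super} with the actual value of $\sigma$, on $I=[\frac14,\frac74]$. From \eqref{sup2} and \eqref{basic} we get, on $[\frac34,1]$,
\begin{equation}\label{out}
A\|(1+y)u_2\theta\|_{L^2L^1}\lesssim\sigma^2A^{-1/36},\qquad\|u\theta\|_{L^\infty L^1}\lesssim\sigma^2A^{-8/9}.
\end{equation}
In the original variables, the first bound implies $\int_{3T/4}^T\|yu_2\om\|_1\,dt\lesssim T^{-1/36}$. Summing over a geometric sequence of values of $T$, we find
\begin{equation}\label{total}
\int_{t_0}^\infty\|yu_2\om\|_1\,dt\lesssim1 .
\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.}
For $t\le2t_0$ the theorem follows from $\|\om(t)\|_1+\|M_2\Phi^\nu_t\|_1\lesssim1+(\nu t)^{-1/2}$. For $t\ge2t_0$, write $\om(t)-M_2\Phi_t^\nu=E_1+E_2+E_3$, where
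\begin{gather*}
E_1=S^\nu(t-t_0)\om(t_0)-M_2\Phi^\nu_t,\qquad E_2=S^\nu(\tfrac t4)\om(\tfrac{3t}4)-S^\nu(t-t_0)\om(t_0),\\
E_3=\om(t)-S^\nu(\tfrac t4)\om(\tfrac{3t}4).
\end{gather*}
By \eqref{L1nu}, \eqref{mom} and $\|\Phi^\nu_{t-t_0}-\Phi^\nu_t\|_1\lesssim(\nu t)^{-1/2}t_0/t$, we have $\|E_1\|_1\lesssim(\nu t)^{-1}$.

For $E_2$, let $\phi(s)=S^\nu(t-s)^*\phi_t$ with $\phi_t\in C_c^\infty$ and $|\phi_t|\le1$. For $t_0\le s\le\frac{3t}4$, \eqref{S} gives
\[
|\p_y^2\phi|\lesssim(\nu t)^{-1},\qquad|\p_x\p_y\phi|\lesssim(\nu t^2)^{-1}.
\]
Since $\phi$ vanishes on the boundary, $|\p_x\phi|\lesssim y(\nu t^2)^{-1}$. Write $\p_y\phi(x,y)=\p_y\phi(x,0)+O(y/(\nu t))$. For the term $\int u_2\om\,\p_y\phi(x,0)$, use \eqref{stress} and integrate by parts. This gives
\[
\Bigl|\int\om u\cdot\nabla\phi\Bigr|\lesssim\frac{\|yu_2\om\|_1}{\nu t}+\frac{\|u\|_2^2+\|u\|_2\|y\om\|_2}{\nu t^2}.
\]
By \eqref{mom}, $\|u\|_2+\|y\om\|_2\lesssim1$ for $s\ge t_0$. Integrating in $s$ and using \eqref{total}, we obtain $\|E_2\|_1\lesssim(\nu t)^{-1}$.

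For $E_3$, use the variables of Step 2 with $T=t$. By \eqref{S}, the linear semi-group $S_A$ of \eqref{A} satisfies
\[
\|S_A(r)\p_y\|_{1\to1}\lesssim r^{-1/2},\qquad\|S_A(r)\p_x\|_{1\to1}\lesssim\min\{r^{-1/2},A^{-1}r^{-3/2}\}.
\]
The integral of the last function over $r>0$ is $O(A^{-1/2})$. In Duhamel's formula on $[\frac34,1]$, we treat the term $\p_x(u_1\theta)$ with the second bound of \eqref{out}. For the term $\p_y(u_2\theta)$, we use the first bound and the Cauchy--Schwarz inequality when $1-s\ge A^{-4}$, and the second bound when $1-s\le A^{-4}$. We find
\[
\|\theta(1)-S_A(\tfrac14)\theta(\tfrac34)\|_1\lesssim\sigma^2\bigl(A^{\frac12-\frac89}+A^{-1/36}\sqrt{\log A}+A^{-1}\bigr)\lesssim\sigma^2 .
\]
In the original variables this says $\|E_3\|_1\lesssim\nu t\,\sigma^2\lesssim(\nu t)^{-1}$, which completes the proof.
\end{proof}

\end{document}
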